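\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ddb}{\partial\overline{\partial}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp dimension bounds for contact sets]{Sharp dimension bounds for the contact sets of Monge-Amp\`ere subsolutions in Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u\in W^{2,p}$ be a convex solution of $\det D^2u\ge 1$. For all $p$ and $k$ we find the optimal bound for the Hausdorff dimension of the union of the sets of dimension at least $k$ on which $u$ agrees with a tangent plane. The bound has several regimes, is sharp even for $\det D^2u=1$, and contains a theorem of Collins and Mooney as its endpoint. In the complex case we extend their theorem from analytic varieties to positive pluriharmonic currents, and from the critical exponent to all $p>1$. As an application, if $u\ge0$ is plurisubharmonic, $\det(\ddb u)\ge1$ and $\Delta u\in L^{n(n-1)}$, then every compact subset of $\{u=0\}$ is polynomially convex.
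\end{abstract}

\maketitle

\section{Introduction}
In this paper we measure the sets along which a Monge-Amp\`ere subsolution can degenerate, in terms of the integrability of its second derivatives.

We begin with the real equation. Let $u$ be a convex Alexandrov solution of $\det D^2u\ge1$ in $B_1\subset\R^n$. A \emph{contact set} is a set $\{u=\ell\}$, where $\ell$ is a supporting affine function. Let $\Sigma_k$ be the union of the contact sets of dimension at least $k$. When $\det D^2u=1$, the solution is smooth away from $\Sigma_1$, and Pogorelov's example shows that $\Sigma_1$ can be nonempty.

Caffarelli \cite{Ca2} proved that $\Sigma_k$ is empty for $k\ge n/2$. For smaller $k$, Mooney \cite{M} showed that the $k$-dimensional singularities form an $\cH^{n-k}$-null set; see also the recent work of Hu \cite{Hu}. At the other extreme, Urbas \cite{U} obtained strict convexity when $u\in W^{2,p}$ with $p>\frac{n(n-1)}2$, and Collins and Mooney \cite{CM} proved that $\Sigma_k$ is empty when $p\ge\frac{n(n-k)}{2k}$. We determine what happens between these extremes. For $0<k<n/2$ put
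$$
\gamma_{\R}=\begin{cases}
k+\dfrac{k(p-k)}{p+k(p-k)}, & k\le p\le k+1,\\[3mm]
\dfrac{2kp}{p+k}, & k+1\le p\le n-k,\\[3mm]
\dfrac{2kp}{n}, & n-k\le p\le \dfrac{n(n-k)}{2k}.
\end{cases}
$$
This is a continuous function of $p$, which increases from $k$ to $n-k$. Our results for the real equation are:

\begin{thm}\label{RealMain}
Let $0<k<\frac n2$ and $k\le p\le\frac{n(n-k)}{2k}$. If $u\in W^{2,p}_{loc}(B_1)$ is a convex solution of $\det D^2u\ge1$ in $B_1\subset\R^n$, then
$$\cH^{n-\gamma_\R}(\Sigma_k)=0.$$
\end{thm}

\begin{thm}\label{RealSharp}
Let $0<k<\frac n2$, $k\le p<\frac{n(n-k)}{2k}$ and $\epsilon>0$. There is a convex solution $u\in W^{2,p}(B_1)$ of $\det D^2u=1$ with $\dim_{\cH}\Sigma_k>n-\gamma_\R-\epsilon$.
\end{thm}

\begin{rem}
At $p=\frac{n(n-k)}{2k}$, Theorem \ref{RealMain} gives $\cH^k(\Sigma_k)=0$, so $\Sigma_k$ is empty. This is the real theorem of \cite{CM}. For $p\le k$, Theorem \ref{RealSharp} shows that the bound $n-k$ of \cite{M} cannot be lowered. All exponents are thus accounted for. For instance, the optimal dimension bound for the singular set of a $W^{2,p}$ solution of $\det D^2u=1$ is
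$$n-\frac{3p-2}{2p-1},\qquad n-\frac{2p}{p+1},\qquad n-\frac{2p}{n}$$
in the ranges $1\le p\le2$, $2\le p\le n-1$ and $n-1\le p<\frac{n(n-1)}2$ respectively.
\end{rem}

We turn to the complex equation. Harvey and Wells \cite{HW} proved that the zero set of a smooth nonnegative strictly plurisubharmonic function lies locally in a totally real submanifold. This fails for weak solutions of $\det(\ddb u)\ge1$. Following B\l ocki \cite{B}, one can take a multiple of
\begin{equation}\label{Blocki}
|z'|^{2-\frac{2k}n}(1+|z''|^2),\qquad (z',z'')\in\C^{n-k}\times\C^k .
\end{equation}
Dinew and Dinew \cite{DD} excluded $k$-dimensional analytic varieties from the zero set under a H\"older hypothesis, and Collins and Mooney \cite{CM} did so when $\Delta u\in L^{n(n-k)/k}$. Solutions of the \emph{equation} $\det(\ddb u)=1$ that lie in $W^{2,p}$ are smooth if $p>n(n-1)$, by B\l ocki and Dinew \cite{BD}, and Wang, Wang and Zhou \cite{WWZ} have just reached $p=n(n-1)$. These regularity theorems need a regular right side, and do not apply to the inequality.

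A set can behave like a variety in complex analysis without containing one. Stolzenberg's polynomial hull \cite{St} is the classical example. We therefore replace varieties by positive currents, which also lets us treat subcritical exponents. For $0<k<n$ put
$$\gamma_\C=\frac{2kp}{k+\min\{p,\,n-k\}}.$$
In place of $\Delta u\in L^p$ we need only the weaker condition
\begin{equation}\label{Weak}
\Delta u\in L^1(B_1),\qquad \lim_{t\to\infty}t^p\,|\{\Delta u>t\}|=0 .
\end{equation}

\begin{thm}\label{ComplexMain}
Let $0<k<n$ and $1<p\le\frac{n(n-k)}k$. Let $u$ be a locally bounded plurisubharmonic function in $B_1\subset\C^n$ that satisfies \eqref{Weak} and $\det(\ddb u)\ge1$ a.e. Let $T$ be a positive current of bidimension $(k,k)$ on an open set $\Omega\subset B_1$, whose trace measure $\sigma$ satisfies
\begin{equation}\label{Growth}
\sigma(B_r(z))\le Cr^{2n-\gamma_\C}\quad\text{locally uniformly in }\Omega .
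\end{equation}
Then $T=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $dd^cT=0$, $u\ge0$, and $u=0$ $\sigma$-a.e.;
\item[(b)] $dT=0$ and $dd^cu\wedge T=0$.
\end{enumerate}
If $p=\frac{n(n-k)}k$, the hypothesis \eqref{Growth} can be omitted.
\end{thm}

The complex theorem of \cite{CM} follows by taking $p=\frac{n(n-k)}k$ and $T$ a current of integration. The function \eqref{Blocki} shows that for this $p$ the limit in \eqref{Weak} cannot be replaced by a bound.

The critical case has a consequence that does not mention currents. Call a nonempty locally closed set $X\subset\C^n$ a \emph{maximum set of order $k$} if there is no smooth function $\varphi$ such that $\varphi|_X$ has a local maximum at a point where the sum of the $k$ smallest eigenvalues of $\ddb\varphi$ is positive. Complex submanifolds of dimension at least $k$ are examples.

\begin{cor}\label{Hulls}
Let $u\ge0$ be as in Theorem \ref{ComplexMain}, with $p=\frac{n(n-k)}k$. Then $\{u=0\}$ contains no maximum set of order $k$. If $k=1$, every compact subset of $\{u=0\}$ is polynomially convex.
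\end{cor}

The exponent $\gamma_\C$ is optimal in a range that includes all $p$ when $k=1$ or $k=n-1$:

\begin{thm}\label{ComplexSharp}
Let $1<p<\frac{n(n-k)}k$, and assume that $p\ge\min\{k,n-k\}$ or that $p$ is an integer. Then case \textup{(b)} of Theorem \ref{ComplexMain} becomes false if $\gamma_\C$ is replaced by any larger number, even for continuous $u$ with $\Delta u\in L^p$.
\end{thm}

\begin{rem}
Below the critical exponent the complex picture is less complete than the real one. We bound the dimension of currents, not that of the union of all varieties in the zero set, and we claim optimality only as stated in Theorem \ref{ComplexSharp}.
\end{rem}

To prove Theorem \ref{RealMain} we add $|x|^2$ to $u$, as in \cite{M}, and attach to each point an ellipsoid that describes the function at height $h$. At points of $\Sigma_k$ this ellipsoid has small volume. If one axis is very short, then $(\Delta u)^p$ has large mass nearby. Otherwise many axes are short, and the polar ellipsoid takes up a lot of room in the space of slopes. The balance between these two effects gives $\gamma_\R$. The examples are built on self-affine Cantor sets that realize this balance. To prove Theorem \ref{ComplexMain} we integrate the complex Hessian of a mollification of $u$ against $T$. The determinant inequality bounds this integral from below, and integration by parts bounds it from above.

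Section \ref{Prelim} contains the preliminary estimates. Theorems \ref{RealMain} and \ref{ComplexMain} are proved in Sections \ref{RealProof} and \ref{ComplexProof}. The examples are constructed in Section \ref{Examples}, and Corollary \ref{Hulls} is proved in Section \ref{Applications}.

\section{Preliminaries}\label{Prelim}
From now on $m=n-k$. The letters $c,C$ denote positive constants that do not depend on the small parameters $h$ and $r$.

\subsection{Estimates from Convex Analysis}
We use the following volume bound \cite[Lemma 2.2]{M}.

\begin{lem}\label{Volume}
If $u$ is convex, $\det D^2u\ge1$ in a bounded convex domain of $\R^n$, and $\ell$ is a supporting affine function, then $|\{u<\ell+h\}|\le C(n)h^{n/2}$ for all $h>0$.
\end{lem}

Now let $w$ be a function on $\R^n$ such that $w-|x|^2$ is convex, and fix $h\in(0,1)$. The set
$$K_x=\{q\in\R^n:\ w(x+z)\ge w(x)+q\cdot z-h\ \text{ for all }z\}$$
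is compact and convex, and contains the ball of radius $2\sqrt h$ around any $q\in\partial w(x)$. By John's theorem there are a point $q_x$ and a closed ellipsoid $D_x$ centered at $0$ with
$$q_x+D_x\subset K_x\subset q_x+nD_x.$$
Define a norm and an ellipsoid by
$$\|z\|_x=\frac1h\max_{q\in D_x}q\cdot z,\qquad \cE_x=\Big\{z:\|z\|_x<\frac1{2n}\Big\}.$$
Then $|D_x||\cE_x|=c(n)h^n$, and
\begin{equation}\label{Cone}
w(x+z)\ge w(x)+q_x\cdot z+h\|z\|_x-h\quad\text{for all }z.
\end{equation}

\begin{lem}\label{Ellipsoids}
The ellipsoids $\cE_x$ have the following properties.
\begin{enumerate}
\item[(i)] If $q\in\partial w(x)$ and $z\in\cE_x$, then $w(x+z)<w(x)+q\cdot z+h$.
\item[(ii)] If $y\in x+\cE_x$ and $\|z\|_x\ge3$, then $w(y+z)+w(y-z)-2w(y)\ge h$.
\item[(iii)] Every set $G\subset B_1$ contains finitely many points $x_i$ such that
$$G\subset\bigcup_i\,(x_i+9n\cE_{x_i}),\qquad \sum_i\frac{h^n}{|\cE_{x_i}|}\le C,$$
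where $C$ depends only on $n$ and the oscillation of $w$ in $B_2$.
\end{enumerate}
\end{lem}

Part (iii) is a version for functions of the volume-sensitive cap count of Arya, Arya, da Fonseca and Mount \cite{AAFM}. The idea of packing in the dual space comes from their work.

\begin{proof}
(i) Let $F(z)=w(x+z)-w(x)-q\cdot z\ge0$. Suppose that $F(z)\ge h$, and take $q'\in\partial F(z)$. Since $F(0)=0$ we have $q'\cdot z\ge h$, so $\theta=h/(q'\cdot z)\in(0,1]$. For every $y$,
$$F(y)\ge\theta F(y)\ge\theta q'\cdot(y-z)=\theta q'\cdot y-h.$$
Thus both $q$ and $q+\theta q'$ lie in $K_x$, and $\theta q'\in2nD_x$. It follows that $h=\theta q'\cdot z\le2nh\|z\|_x$, that is, $z\notin\cE_x$.

(ii) Let $a=w(x)+q_x\cdot(y-x)$. By \eqref{Cone} and the triangle inequality,
$$w(y+z)+w(y-z)\ge2a+2h\|z\|_x-2h\ge 2a+4h.$$
If $q\in\partial w(x)$, then $(q-q_x)\cdot(y-x)\le nh\|y-x\|_x\le h/2$. Hence $w(y)\le a+\frac32h$ by (i), and (ii) follows.

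(iii) For $x\in G$, the sets $D_x'=q_x+\frac12D_x$ lie in a fixed ball and have volume at least $ch^{n/2}$. Choose a maximal disjoint family $\{D'_{x_i}\}$. It is finite, and adding the volumes gives the required bound. Given $y\in G$, there are $x=x_i$ and $q\in D_x'\cap D_y'$. By \eqref{Cone}, and because $q\in K_y$,
\begin{align*}
w(y)&\ge w(x)+q\cdot(y-x)+\tfrac h2\|y-x\|_x-h,\\
w(x)&\ge w(y)+q\cdot(x-y)-h.
\end{align*}
Adding gives $\|y-x\|_x\le4$, so $y\in x+9n\cE_x$.
\end{proof}

\subsection{Estimates for Currents}
Let $\mathcal P_k$ be the compact convex set of Hermitian $n\times n$ matrices with $0\le P\le I$ and $\tr P=k$. For a Hermitian matrix $W$, the minimum of $\tr(PW)$ over $\mathcal P_k$ is the sum of the $k$ smallest eigenvalues of $W$.

A \emph{$k$-pair} on $\Omega\subset\C^n$ consists of a positive Radon measure $\sigma$ on $\Omega$ and a Borel map $P:\Omega\to\mathcal P_k$. We write $L\varphi=\tr(P\,\ddb\varphi)$, and call the pair \emph{harmonic} if
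$$\int L\varphi\,d\sigma=0\quad\text{for all }\varphi\in C_c^\infty(\Omega).$$
Let $dd^c=i\ddb$ and $\beta=dd^c|z|^2$. A positive current $T$ of bidimension $(k,k)$ defines a $k$-pair through
$$\sigma=T\wedge\frac{\beta^k}{k!},\qquad (L\varphi)\,\sigma=dd^c\varphi\wedge T\wedge\frac{\beta^{k-1}}{(k-1)!}.$$
Here $P\le I$ because $\frac{\beta^k}{k!}-i\,dz_1\wedge d\bar z_1\wedge\frac{\beta^{k-1}}{(k-1)!}$ is strongly positive in any unitary coordinates. The pair is harmonic if $dd^cT=0$. For currents, the next lemma is due to Lelong and Skoda \cite{Sk}.

\begin{lem}\label{Monotone}
A harmonic $k$-pair satisfies $\sigma(B_r(a))\le Cr^{2k}$ locally uniformly in $\Omega$.
\end{lem}

\begin{proof}
Let $\psi(z)=\int_1^{|z-a|^2}(t+r^2)^{-k}\,dt$. Since $P\in\mathcal P_k$,
$$L\psi\ge\frac{k}{(|z-a|^2+r^2)^k}-\frac{k|z-a|^2}{(|z-a|^2+r^2)^{k+1}}=\frac{kr^2}{(|z-a|^2+r^2)^{k+1}}.$$
Let $a$ range over a compact set, and take $0\le\chi\in C_c^\infty(\Omega)$ equal to $1$ near this set. On the support of $\nabla\chi$, the functions $\psi$ and $\nabla\psi$ are bounded independently of $a$ and $r$. So $\int L(\chi\psi)\,d\sigma=0$ gives $\int\chi L\psi\,d\sigma\le C$. Finally, $L\psi\ge0$ everywhere and $L\psi\ge cr^{-2k}$ in $B_r(a)$.
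\end{proof}

Estimates of the following kind, for measures of quadratic growth, also appear in \cite{WWZ}.

\begin{lem}\label{Mollify}
Let $u$ be a locally bounded subharmonic function in $B_1\subset\C^n$ satisfying \eqref{Weak}, and let $0<\gamma<2p$. Let $\sigma$ be a measure with compact support in $B_1$, such that $\sigma(B_r(z))\le Cr^{2n-\gamma}$ for all $z$ and all $r<1$. Let $v_r=u*\rho_r$, where $\rho\in C_c^\infty(B_1)$ is a radial probability density and $\rho_r=r^{-2n}\rho(\cdot/r)$. Then for $1\le q<p$,
$$\|\Delta v_r\|_{L^q(\sigma)}+r^{-2}\|v_r-u\|_{L^q(\sigma)}=o(r^{-\gamma/p})\quad\text{as }r\to0.$$
\end{lem}

\begin{proof}
Let $A_r(z)$ be the average of $\Delta u$ over $B_r(z)$. Write $\Delta u\le t+(\Delta u-t)_+$. By Jensen's inequality and Fubini's theorem,
$$\|A_r\|_{L^q(\sigma)}\le Ct+C\Big(r^{-\gamma}\int(\Delta u-t)_+^q\Big)^{1/q}.$$
The last integral is $o(t^{q-p})$ as $t\to\infty$, by \eqref{Weak}. Taking $t=\epsilon r^{-\gamma/p}$ with $\epsilon>0$ arbitrary, we get $\|A_r\|_{L^q(\sigma)}=o(r^{-\gamma/p})$. Since $0\le\Delta v_r\le CA_r$, this bounds the first term.

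The function $\rho-\rho_{1/2}$ is radial with integral zero, so it is the Laplacian of a function in $C_c^\infty(B_1)$. Hence $|v_r-v_{r/2}|\le Cr^2A_r$. As $u$ is subharmonic, $v_r\to u$ at every point. Summing over the scales $2^{-j}r$, and using $2-\gamma/p>0$, we bound the second term.
\end{proof}

\section{Proof of Theorem \ref{RealMain}}\label{RealProof}
Write $\gamma=\gamma_\R$ and fix a small $\delta>0$. Let $G$ be the set of $x\in B_{1-2\delta}$ that lie in a contact set $\{u=\ell_x\}$ containing a $k$-dimensional disc of radius $\delta$. Countably many such sets cover $\Sigma_k$, so it suffices to show that $\cH^{n-\gamma}(G)=0$. Constants may depend on $u$ and $\delta$.

Let $\tilde u$ be the supremum of the affine functions that support $u$ at points of $B_{1-\delta}$. It is convex on $\R^n$ and equals $u$ in $B_{1-\delta}$. We apply Lemma \ref{Ellipsoids} to $w=\tilde u+|x|^2$, with $h$ small. For $x\in G$, part (i) gives
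\begin{equation}\label{Inside}
x+\cE_x\subset\{u<\ell_x+h\}\cap B_{\sqrt h}(x).
\end{equation}
Let $d_1\le\dots\le d_n\le\sqrt h$ be the semi-axes of $\cE_x$. Put $j=\lceil\gamma\rceil$ and
$$\lambda_i=\frac{\sqrt h}{d_i}\ge1,\qquad \Lambda=\lambda_1\cdots\lambda_n,\qquad \Theta=\frac1{d_1\cdots d_{j-1}\,d_j^{\,\gamma-j+1}}.$$
These quantities depend on $x$ and $h$. The value of $\gamma$ is dictated by the next lemma.

\begin{lem}\label{Interpolation}
There is $\theta\in(0,1]$, depending only on $n,k,p$, such that
$$\Theta\le C\lambda_1^{2p\theta}\Lambda^{2(1-\theta)}\quad\text{for all }x\in G.$$
\end{lem}

\begin{proof}
Let $\mathbb D$ be the disc in $\{u=\ell_x\}$. By \eqref{Inside} and convexity, $\frac12(x+\cE_x)+\frac12\mathbb D$ lies in $\{u<\ell_x+h\}$. The projection of $\cE_x$ to the $m$-plane orthogonal to $\mathbb D$ has measure at least $c\,d_1\cdots d_m$. By Fubini's theorem and Lemma \ref{Volume}, $\delta^kd_1\cdots d_m\le Ch^{n/2}$. Equivalently,
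\begin{equation}\label{Thin}
h^{-k/2}\le C\lambda_1\cdots\lambda_m\le C\min\{\lambda_1^m,\Lambda\}.
\end{equation}
Note that $\Theta\le h^{-\gamma/2}\lambda_1^\gamma$.

If $p\ge m$, then \eqref{Thin} gives $\Theta\le C\lambda_1^{\gamma n/k}=C\lambda_1^{2p}$, and we take $\theta=1$.

If $k+1\le p\le m$, it gives $\Theta\le C\lambda_1^\gamma\Lambda^{\gamma/k}$, and we take $\theta=\frac k{p+k}$.

If $k\le p\le k+1$, write $\gamma=k+\xi$ with $0\le\xi<1$. Then
$$\Theta=h^{-\gamma/2}(\lambda_1\cdots\lambda_k)^{1-\xi}(\lambda_1\cdots\lambda_{k+1})^\xi\le C\lambda_1^{k(1-\xi)}\Lambda^{1+\xi+\xi/k}.$$
Take $\theta=\frac{k(1-\xi)}{2p}$. The identity $2(1-\theta)=1+\xi+\xi/k$ is equivalent to $\xi=\frac{k(p-k)}{p+k(p-k)}$.
\end{proof}

\begin{lem}\label{Mass}
For $x\in G$ and $r=d_j$ we have
$$\int_{B_{7nr}(x)}(\Delta w)^p\ge c\,\lambda_1^{2p}\,\Theta^{-1}r^{n-\gamma}.$$
\end{lem}

\begin{proof}
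Let $e$ be a unit vector along the shortest axis of $\cE_x$, so that $\|6nd_1e\|_x=3$. The set $Y=x+(\cE_x\cap e^\perp\cap B_r)$ has $\cH^{n-1}$ measure at least $c\prod_{i\ge2}\min\{d_i,r\}$. By Lemma \ref{Ellipsoids}(ii), for a.e.\ $y\in Y$,
$$h\le6nd_1\int_{-6nd_1}^{6nd_1}w_{ee}(y+te)\,dt.$$
Since $0\le w_{ee}\le\Delta w$, H\"older's inequality shows that the integral of $(\Delta w)^p$ over this segment is at least $c\,d_1\lambda_1^{2p}$. Integrate over $Y$, and use $\prod_{i\ge1}\min\{d_i,r\}=\Theta^{-1}r^{n-\gamma}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{RealMain}}]
We estimate the Hausdorff content $\cH^{n-\gamma}_\infty$. Fix $\epsilon>0$, and split $G$ into
$$G_1=\{x\in G:\Theta\le\epsilon\Lambda^2\},\qquad G_2=G\setminus G_1.$$

The ellipsoid $9n\cE_x$ is covered by $C\prod_{i>j}(d_i/d_j)$ balls of radius $d_j$. So for $x\in G_1$,
$$\cH_\infty^{n-\gamma}(9n\cE_x)\le Cd_j^{\,j-\gamma}\prod_{i>j}d_i=C\,\Theta\,d_1\cdots d_n\le C\epsilon\frac{h^n}{|\cE_x|}.$$
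Lemma \ref{Ellipsoids}(iii) then gives $\cH_\infty^{n-\gamma}(G_1)\le C\epsilon$, with $C$ independent of $\epsilon$.

For $x\in G_2$, Lemma \ref{Interpolation} gives $\Theta\le C\lambda_1^{2p\theta}(\Theta/\epsilon)^{1-\theta}$, so $\Theta\le C_\epsilon\lambda_1^{2p}$. By Lemma \ref{Mass} and Vitali's covering lemma, there are disjoint balls $B^i\subset B_{1-\delta}$, of radii $r_i\le7n\sqrt h$, whose fivefold enlargements cover $G_2$ and which satisfy
$$\sum_ir_i^{n-\gamma}\le C_\epsilon\int_{\bigcup B^i}(\Delta w)^p.$$
The right side is bounded independently of $h$, so $|\bigcup B^i|\le C_\epsilon h^{\gamma/2}$. By absolute continuity of the integral, the right side therefore tends to $0$ with $h$.

Letting $h\to0$ we obtain $\cH^{n-\gamma}_\infty(G)\le C\epsilon$. Since $\epsilon$ is arbitrary, $\cH^{n-\gamma}(G)=0$.
\end{proof}

\section{Proof of Theorem \ref{ComplexMain}}\label{ComplexProof}
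Write $\gamma=\gamma_\C$, and note that $\gamma<2p$. Fix a radial probability density $\eta\in C_c^\infty(B_{1/2})$, and put
$$u_r=u*\eta_r,\qquad v_r=u_r*\eta_r.$$
Lemma \ref{Mollify} applies to $v_r$, with $\rho=\eta*\eta$. By the concavity of $\det^{1/n}$, the complex Hessians of $u_r$ and $v_r$ have determinant at least $1$.

\begin{lem}\label{Lower}
Let $u$ be as in Theorem \ref{ComplexMain}, and let $(\sigma,P)$ be a $k$-pair on $\Omega$ satisfying \eqref{Growth}. If $\chi\in C_c^\infty(\Omega)$ and $\int\chi^2d\sigma=1$, then for small $r$,
$$\int\chi^2Lv_r\,d\sigma\ge c\,r^{2-\gamma/p}.$$
\end{lem}

\begin{proof}
Let $W\ge0$ be Hermitian with $\det W\ge1$, and let $\Pi(W)$ be the product of its $m$ largest eigenvalues. The $k$-th smallest eigenvalue is at least $\Pi(W)^{-1/k}$, so
\begin{equation}\label{Eigen}
\tr(PW)\ge\Pi(W)^{-1/k}\ge(\tr W)^{-m/k}\quad\text{for all }P\in\mathcal P_k.
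\end{equation}

Suppose first that $p\ge m$. By \eqref{Eigen}, Jensen's inequality and Lemma \ref{Mollify},
$$\int\chi^2Lv_r\,d\sigma\ge c\Big(\int\chi^2\Delta v_r\,d\sigma\Big)^{-m/k}\ge c\,r^{\frac{\gamma m}{pk}}.$$
Here $\frac{\gamma m}{pk}=\frac{2m}n=2-\frac\gamma p$.

Now suppose that $p<m$, and let $\Pi_r=\Pi(\ddb u_r)$. By \eqref{Eigen} and Jensen's inequality,
$$Lv_r(z)=\int\tr\big(P(z)\,\ddb u_r(z-\zeta)\big)\eta_r(\zeta)\,d\zeta\ge(\Pi_r*\eta_r)(z)^{-1/k}.$$
The function $\Pi_r$ is bounded by a multiple of the density of $(dd^cu_r)^m\wedge\beta^k$. By the Chern-Levine-Nirenberg inequality \cite[Chapter III]{De}, it is bounded in $L^1_{loc}$ uniformly in $r$. By \eqref{Growth}, $(\chi^2\sigma)*\eta_r\le Cr^{-\gamma}$. Hence $\int\chi^2(\Pi_r*\eta_r)\,d\sigma\le Cr^{-\gamma}$, and Jensen's inequality gives
$$\int\chi^2Lv_r\,d\sigma\ge c\,r^{\gamma/k}.$$
Here $\frac\gamma k=\frac{2p}{p+k}=2-\frac\gamma p$.
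\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ComplexMain}}]
In both cases the $k$-pair of $T$ is harmonic. If $p=nm/k$, then $2n-\gamma=2k$, so \eqref{Growth} follows from Lemma \ref{Monotone}.

Suppose that $\sigma\ne0$, and choose $\chi$ as in Lemma \ref{Lower}. Fix $1<q<p$. With norms taken over the support of $\chi$, Lemma \ref{Mollify} gives
$$\epsilon_r:=\|v_r-u\|_{L^q(\sigma)}+r^2=o(r^{2-\gamma/p}).$$
To contradict Lemma \ref{Lower}, it is enough to prove that
\begin{equation}\label{Upper}
\int\chi^2Lv_r\,d\sigma\le C\epsilon_r.
\end{equation}

In case (b), integrate by parts, using that $T$ is closed and $dd^c(uT)=0$:
$$\int\chi^2Lv_r\,d\sigma=\int v_r\,L(\chi^2)\,d\sigma=\int(v_r-u)\,L(\chi^2)\,d\sigma\le C\epsilon_r.$$

In case (a), let $V=v_r+\epsilon_r$. Then $V\ge\epsilon_r$, and $\|V\|_{L^q(\sigma)}\le C\epsilon_r$ because $u=0$ $\sigma$-a.e. Write $|\partial V|_P^2=\tr(P\,\partial V\otimes\overline\partial V)$. By the Cauchy-Schwarz inequality, on the support of $\chi$ we have
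\begin{align*}
L(\chi^2V^q)&\ge q\chi^2V^{q-1}Lv_r+q(q-1)\chi^2V^{q-2}|\partial V|_P^2-C|\chi|V^{q-1}|\partial V|_P-CV^q\\
&\ge\epsilon_r^{q-1}\chi^2Lv_r-CV^q.
\end{align*}
The left side has integral zero, since the pair is harmonic. This gives \eqref{Upper}.
\end{proof}

\begin{rem}\label{Pairs}
The proof of case (a) applies to every harmonic $k$-pair, whether or not it comes from a current of bidimension $(k,k)$.
\end{rem}

\section{Proofs of Theorems \ref{RealSharp} and \ref{ComplexSharp}}\label{Examples}
We build the real and complex subsolutions together. Let $\F=\R$ or $\C$, let $d=\dim_\R\F$ and $\gamma=\gamma_\F$, and use coordinates $(x,y)\in\F^m\times\F^k$. Write $H=\frac12D^2$ in the real case and $H=\ddb$ in the complex case, so that $H|x|^2=I$. Since $\gamma_\R$ is continuous in $p$, we may assume that $p>k$ in the real case.

Put $\mu=\min\{p,m\}$, and for $1\le i\le m$ put
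$$t_i=\frac k\mu\min\{1,(\mu-i+1)_+\},\qquad a_i=\frac{1+t_i}2.$$
Then $t_1=k/\mu$ is the largest $t_i$, $\sum t_i=k$ and $\sum a_i=n/2$. In the real case $t_1<1$. Our assumptions give $k\le pt_1<dn/2$. Fix $\kappa\in(pt_1,dn/2)$. For a large number $M$, let
$$A=\operatorname{diag}(M^{-a_1},\dots,M^{-a_m}),\qquad J=M^{-dn/2},\qquad N=\lfloor M^{dn/2-\kappa}\rfloor.$$
Thus $J$ is the Jacobian of $A$ as a real linear map of $\F^m$, and
\begin{equation}\label{Summable}
NJM^{pt_1}<1.
\end{equation}

\subsection{The Building Block}

\begin{lem}\label{Block}
For large $M$ there is $f\in C^\infty(\F^m)$ such that $f-|x|^2$ has compact support in $B_1$, $Hf\ge\frac14I$, and $Hf=M^{-1}A^{-2}$ on $N$ disjoint translates of $A(B_5)$ contained in $B_{1/2}$.
\end{lem}

\begin{proof}
Let $s_i=C_0M^{t_i/d-a_i}$, with $C_0$ a large absolute constant. The exponent is $(t_i-1)/2$ in the real case and $-1/2$ in the complex case, so it is negative. Since $M^{t_i}M^{-da_i}=C_0^{-d}s_i^d$, there is a smooth $s_i\mathbb Z^d$-periodic function $F_i$ on $\F$, with mean $\frac12$, such that
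$$\tfrac14\le F_i\le M^{t_i},\qquad F_i=M^{t_i}\ \text{ on }\{|x_i|\le5M^{-a_i}\}.$$
Let $\psi_i$ be the periodic solution of $H\psi_i=F_i-\frac12$ with mean zero. In one variable $H$ is a multiple of the Laplacian. As $d\le2$, the $W^{2,q}$ estimate and scaling give $\|\psi_i\|_\infty\le C_qs_i^2M^{t_i(1-1/q)}$ for each $q>1$. Taking $q$ close to $1$, we see that $\|\psi_i\|_\infty\to0$ as $M\to\infty$.

Let $f_0=|x|^2$ and $f_1=\frac12|x|^2+\frac14+\sum\psi_i(x_i)$. Then $Hf_1=\operatorname{diag}(F_i(x_i))$. For large $M$ we have $f_1-f_0>\frac1{10}$ in $B_{1/2}$, and $f_1-f_0<-\frac1{10}$ outside $B_{9/10}$. Take the regularized maximum
$$f=\tfrac12\big(f_0+f_1+\zeta(f_1-f_0)\big),$$
where $\zeta$ is smooth and convex, and $\zeta(t)=|t|$ for $|t|\ge\frac1{10}$. Then $Hf\ge\frac14I$, $f=f_1$ in $B_{1/2}$, and $f=f_0$ outside $B_{9/10}$.

The lattice $\prod_is_i\mathbb Z^d$ has at least $c\prod s_i^{-d}=c'M^{dn/2-k}$ points $b$ in $B_{1/4}$. This exceeds $N$ for large $M$, because $\kappa>k$. The sets $b+A(B_5)$ are disjoint and lie in $B_{1/2}$. On them $Hf=\operatorname{diag}(M^{t_i})=M^{-1}A^{-2}$.
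\end{proof}

\subsection{The Cantor Set}
Choose maps $S_\alpha(x)=b_\alpha+Ax$, $1\le\alpha\le N$, so that $S_\alpha(\overline{B}_4)$ lies in the $\alpha$-th translate from Lemma \ref{Block}. This holds for a nonempty open set of $(b_1,\dots,b_N)$. For a word $\omega=\alpha_1\dots\alpha_l$, write $S_\omega=S_{\alpha_1}\circ\dots\circ S_{\alpha_l}$ and $|\omega|=l$. Let $E\subset B_{1/2}$ be the nonempty compact set with $E=\bigcup S_\alpha(E)$.

We use Falconer's theorem \cite{Fa}, in the case of equal linear parts. Suppose that $\|A\|<1/3$, $N\ge2$ and $NJ<1$. Then for a.e.\ $(b_1,\dots,b_N)$, the Hausdorff dimension of $E$ is the number $s$ such that
$$N\,\varsigma_1\cdots\varsigma_{\lfloor s\rfloor}\,\varsigma_{\lfloor s\rfloor+1}^{\,s-\lfloor s\rfloor}=1,$$
where $\varsigma_1\ge\dots\ge\varsigma_{dm}$ are the singular values of $A$ as a real linear map. We fix such $b_\alpha$ in our open set. In terms of the increasing function
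$$\Phi(\tau)=\int_0^\tau a_{\lceil t/d\rceil}\,dt,\qquad 0\le\tau\le dm,$$
the formula reads $\dim_{\cH}E=dm-\tau$, where $\Phi(\tau)=-\log_M(NJ)$.

\begin{lem}\label{Dimension}
If $\kappa$ is close to $pt_1$ and $M$ is large, then $\dim_{\cH}E$ is as close as we like to $dm-\gamma$.
\end{lem}

\begin{proof}
Since $-\log_M(NJ)\to\kappa$ as $M\to\infty$, we need only check that $\Phi(\gamma)=pt_1$.

In the real case with $k<p<k+1$ we have $\mu=p$ and $k<\gamma<k+1$. Therefore
$$2\Phi(\gamma)=k\Big(1+\frac kp\Big)+(\gamma-k)\Big(1+\frac{k(p-k)}p\Big)=2k=2pt_1.$$

In all other cases $\gamma=\frac{2kp}{k+\mu}$, that is, $\gamma a_1=pt_1$. So it suffices to show that $\gamma\le d\lfloor\mu\rfloor$. If $p\ge m$, then $\gamma=2kp/n<dm$. If $p<m$, let $l=\lfloor p\rfloor$. In the real case $l\ge k+1$, so $\gamma<\frac{2k(l+1)}{l+1+k}\le l$; the last inequality says that $l(l+1-k)\ge2k$. In the complex case $\gamma<2\min\{k,p\}\le2l$, since $p\ge k$ or $p=l$.
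\end{proof}

\subsection{The Subsolution}
We now fix $\kappa$ and $M$, and allow constants to depend on them. Take a smooth function $g_0$ on $\F^m$ such that $M^{-1}\le g_0\le1$, $g_0-1$ has compact support in $B_1$, and $g_0=M^{-1}$ on each $S_\alpha(B_4)$. Put
$$u_0=|x|^2+|y|^2,\qquad u_1=f(x)+|y|^2g_0(x).$$
The matrix $Hu_1$ is positive definite where $y=0$, and $u_1=u_0$ for $|x|\ge1$. So there are $c_0\in(0,1)$ and $\varrho\in(0,\frac14)$ with $Hu_1\ge c_0I$ for $|y|\le\varrho$. In this region define
$$u_j(x,y)=u_0(x,y)+\sum_{0\le|\omega|<j}M^{-|\omega|}(u_1-u_0)(S_\omega^{-1}x,y).$$
Terms with the same $|\omega|$ have disjoint supports. Hence $u_j$ converges uniformly to a function
$$u(x,y)=v(x)+|y|^2g(x).$$
The sum is locally finite for $x\notin E$, so $u$ is smooth there. By Lemma \ref{Block}, the function $\ell_\alpha(x)=f(S_\alpha x)-M^{-1}|x|^2$ satisfies $H\ell_\alpha=0$ in $B_4$. By construction,
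\begin{equation}\label{SelfAffine}
u_{j+1}(S_\alpha x,y)=M^{-1}u_j(x,y)+\ell_\alpha(x)\quad\text{for }x\in B_4.
\end{equation}
The same identity holds with $u$ on both sides. In particular $0\le g\le1$, and $g=0$ on $E$.

Let $\Gamma=M^{-1/2}\operatorname{diag}(A^{-1},I_k)$. Then $\det\Gamma=1$ and $\|\Gamma\|^2=M^{t_1}$. Given $x$, let $l\le j$ be the largest length of a word with $x\in S_\omega(B_1)$, and let $l=0$ if there is none. Iterating \eqref{SelfAffine} gives
$$Hu_j(x,y)=\Gamma^lW\Gamma^l,$$
where $W$ is the value of $Hu_0$ or $Hu_1$ at a point with the same $y$. Consequently $Hu_j>0$ and $\det Hu_j\ge c_0^n$, and by \eqref{Summable},
$$\int_{B_4\times B_\varrho}|Hu_j|^p\le C\sum_{l\ge0}(NJM^{pt_1})^l<\infty.$$
Note also that $|E|=0$, since $NJ<1$. In the limit, $u$ is convex (respectively plurisubharmonic), $Hu\in L^p(B_4\times B_\varrho)$, and $\det Hu\ge c_0^n$ a.e. Since $M^{-1}A^{-2}\ge I$, we also have $Hv\ge\frac14I$.

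\begin{proof}[{\bf Proof of Theorem \ref{ComplexSharp}}]
Let $\gamma'>\gamma$. By Lemma \ref{Dimension} and Frostman's lemma, we can arrange that $E$ carries a probability measure $\nu$ with $\nu(B_r(x))\le Cr^{2m-\gamma'}$ for $r<1$. The current
$$T=\int_E[\{x=a\}]\,d\nu(a)$$
is positive, closed and of bidimension $(k,k)$. Its trace measure satisfies \eqref{Growth} with $\gamma'$ in place of $\gamma$. Since $u(a,\cdot)$ is constant for $a\in E$, we have $dd^cu\wedge T=0$. Restrict to a small ball centered on the support of $T$, rescale it to $B_1$, and multiply $u$ by a constant.
\end{proof}

\subsection{The Solution}
Let $\F=\R$. As in \cite[Section 4]{M}, we pass to a solution by solving a Dirichlet problem. The new point is to keep the $W^{2,p}$ bound.

\begin{proof}[{\bf Proof of Theorem \ref{RealSharp}}]
Let $D=B_4\times B_\varrho$. The function $\bar u(x)=v(x)+\varrho^2g(x)$ is convex, and equals $u$ where $|y|=\varrho$. Let $\mathcal F$ be the set of convex functions $U$ on $D$ such that
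$$\det D^2U=(2c_0)^n,\qquad u\le U\le\bar u.$$
The Dirichlet problem on a bounded convex domain is solvable when the boundary data extend to a continuous convex function \cite{Ha}. The solution with boundary data $u$ lies above $u$ by the comparison principle, and below $\bar u$ by convexity in $y$. So $\mathcal F$ is nonempty. It is compact under locally uniform convergence. By \eqref{SelfAffine} and $\det\Gamma=1$, it is preserved by the maps
\begin{equation}\label{Rescale}
U\longmapsto M\big(U(S_\alpha x,y)-\ell_\alpha(x)\big).
\end{equation}
Let $R=\overline B_2\setminus\bigcup S_\alpha(B_2)$. This compact set is disjoint from $E$, and the sets $S_\omega(R)$ cover $B_2\setminus E$.

We claim that if $U\in\mathcal F$, and $\ell$ supports $U$ at $(x_0,y_0)\in R\times B_\varrho$, then $\{U=\ell\}$ is a single point. First, let $(x_1,y_1)$ be any point of this set. Since $Hv\ge\frac14I$ and $v\le U\le v+\varrho^2$,
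$$\tfrac18|x_1-x_0|^2\le v(x_0)+v(x_1)-2v\Big(\frac{x_0+x_1}2\Big)\le2\varrho^2.$$
Hence $|x_1|<3$. Now suppose that $\{U=\ell\}$ is not a point. By Caffarelli's theorem \cite{Ca1}, it has no extreme point in $D$. So $(x_0,y_0)$ is a convex combination of points of its closure with $|y|=\varrho$. At these points $\ell=\bar u$. The convex function $\bar u-\ell\ge0$ therefore vanishes at $(x_0,y_0)$. It is affine in $y$ and $|y_0|<\varrho$, so it does not depend on $y$. As $\bar u$ is smooth near $x_0$, we get
$$U-\ell\le\bar u-\ell\le C|x-x_0|^2.$$
Thus $|\{U<\ell+h\}|\ge ch^{m/2}$ for small $h$. This contradicts Lemma \ref{Volume}, and proves the claim.

By the claim and compactness, there is $h_0>0$ such that $\{U<\ell+h_0\}\subset B_{\varrho/4}(z)$ whenever $U\in\mathcal F$ and $\ell$ supports $U$ at $z\in R\times\overline B_{\varrho/2}$. These sections also contain a ball of fixed radius around $z$, by the uniform local Lipschitz bound. By Pogorelov's interior estimate (see \cite[Chapter 3]{Fi}), every $U\in\mathcal F$ is smooth near $R\times\overline B_{\varrho/2}$, and $|D^2U|\le C$ on this set with $C$ independent of $U$. Applying \eqref{Rescale} repeatedly gives
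$$|D^2U|\le CM^{t_1|\omega|}\quad\text{on }S_\omega(R)\times B_{\varrho/2}.$$
By \eqref{Summable}, $D^2U\in L^p((B_2\setminus E)\times B_{\varrho/2})$. Moreover, the mass of the measure $\Delta U$ on $B_2\times B_{\varrho/2}$ is bounded uniformly over $\mathcal F$. So \eqref{Rescale} gives, for every $l$,
$$\Delta U(E\times B_{\varrho/2})\le\sum_{|\omega|=l}\Delta U\big(S_\omega(B_2)\times B_{\varrho/2}\big)\le C(NJM^{t_1})^l.$$
The right side tends to $0$. We conclude that $U\in W^{2,p}(B_2\times B_{\varrho/2})$.

Finally, $U\ge v$ with equality on $E\times B_\varrho$, and $v$ is a convex function of $x$. So for $a\in E$ the disc $\{a\}\times B_\varrho$ lies in a contact set of $U$. Any small ball centered on $E\times\{0\}$ contains a set $S_\omega(E)\times B_{\varrho'}$, which has dimension at least $\dim_{\cH}E+k$. By Lemma \ref{Dimension} we can make this larger than $n-\gamma-\epsilon$. Rescale such a ball to $B_1$, and multiply $U$ by a constant.
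\end{proof}

\section{Applications}\label{Applications}
We now deduce Corollary \ref{Hulls}. The Hahn-Banach argument below is of the kind used by Duval and Sibony \cite{DS} and Sibony \cite{Si} to construct currents on hulls.

\begin{lem}\label{Duality}
If $X\subset B_1$ is a maximum set of order $k$, then there is a nonzero harmonic $k$-pair, on some open subset of $B_1$, whose measure is carried by $X$.
\end{lem}

\begin{proof}
Choose $z_0\in X$ and a ball $B=B_s(z_0)\subset\subset B_1$ such that $Y=X\cap\overline B$ is compact. For real $\varphi\in C_c^\infty(B)$, define $\hat\varphi(z,P)=\tr(P\,\ddb\varphi(z))$ on $Y\times\mathcal P_k$. If $a>\max\hat\varphi_+$, then on $Y$ the $k$ smallest eigenvalues of the complex Hessian of $\frac ak|z-z_0|^2-\varphi$ have positive sum. This function must therefore attain its maximum over $Y$ on $\partial B$. It follows that
$$-\varphi(z_0)\le\frac{s^2}k\max\hat\varphi_+.$$
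So $\hat\varphi\mapsto-\varphi(z_0)$ is a well-defined linear functional. By the Hahn-Banach theorem it extends to $C(Y\times\mathcal P_k)$ with the same upper bound, and the extension is a positive measure. Let $\sigma$ be its projection to $Y$, and let $P(z)\in\mathcal P_k$ be the barycenter of its conditional measure over $z$. Then
$$\int L\varphi\,d\sigma=-\varphi(z_0)\quad\text{for all }\varphi\in C_c^\infty(B).$$
The pair $(\sigma,P)$ is harmonic on $B\setminus\{z_0\}$. Taking $\varphi=1$ near $z_0$ shows that $\sigma(B\setminus\{z_0\})>0$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Hulls}}]
The first statement follows from Lemma \ref{Duality}, Theorem \ref{ComplexMain}(a) and Remark \ref{Pairs}.

Let $k=1$, and let $K\subset\{u=0\}$ be compact. The polynomial hull $\widehat K$ coincides with the plurisubharmonic hull of $K$ in $B_1$ \cite[Theorem 4.3.4]{Ho}. Hence $\widehat K\subset\{u=0\}$. Suppose that $X=\widehat K\setminus K$ is nonempty. By the first statement, there is a smooth $\varphi$ such that $\varphi|_X$ has a local maximum at a point $z_0$ where $\ddb\varphi>0$. By Taylor's formula, there is a holomorphic polynomial $Q$ with $Q(z_0)=0$ and
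$$\varphi\ge\varphi(z_0)+\operatorname{Re}Q+c|z-z_0|^2\quad\text{near }z_0.$$
Thus $|e^Q|<1=|e^{Q(z_0)}|$ on $\widehat K\cap\partial B_r(z_0)$ for small $r$. This contradicts Rossi's local maximum modulus principle \cite{R}, which says that $z_0$ lies in the polynomial hull of $\widehat K\cap\partial B_r(z_0)$ when $\overline B_r(z_0)$ misses $K$. So $\widehat K=K$.
\end{proof}

\end{document}
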